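# Velocity depends only on density: a short proof for Blank's exclusion process in continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blank proved that in his synchronous exclusion process on the real line, the set of limit points of a particle's average velocity depends only on the particle density. His proof constructs a "dynamical coupling" in which particles are repeatedly paired and re-paired. We give a self-contained one-page proof, including the fundamental diagram and the densities $0$ and $\infty$, based on a single comparison inequality. We then use the same inequality to treat velocities of both signs, to prove the law of large numbers that Blank conjectured, and to recover his theorem on strong normalization.

## 1. The theorem

A *configuration* is a nondecreasing sequence $x=(x_k)_{k\in\mathbb Z}$ of real numbers. Fix $v>0$ and *local velocities* $v_k^t\in[0,v]$. Blank's process with *weak normalization* [1] is defined by $x^0=x$ and

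$$x_k^{t+1}=\min\bigl(x_k^t+v_k^t,\;x_{k+1}^t\bigr).\tag{1}$$

The average velocity of particle $i$ is $V(x,i,t)=(x_i^t-x_i)/t$.

The configuration has *density* $\rho\in[0,\infty]$ if $\#\{k:x_k\in I_n\}/|I_n|\to\rho$ for every nested sequence of bounded segments with $|I_n|\to\infty$. Throughout, $a=1/\rho\in[0,\infty]$.

Blank considers two settings.

* **(a)** $v_k^t=v_0^t$ for all $k$, and $\bar v(\gamma)=\lim_t\frac1t\sum_{s<t}\min(v_0^s,\gamma)$ exists for every $\gamma$ (almost surely, if the sequence is random).
* **(b)** The $v_k^t$ are i.i.d. in $k$ and $t$. We write $\mu$ for their mean.

**Theorem 1.** *Assume (a) or (b), and let $\rho\in[0,\infty]$. There is a set $L(\rho)$ such that almost surely, for every configuration $x$ of density $\rho$ and every $i$, the set of limit points of $V(x,i,t)$ as $t\to\infty$ equals $L(\rho)$.*

*In setting (a), $L(\rho)=\{\bar v(1/\rho)\}$. In particular, if $v_k^t\equiv v$, the velocity is $\min(v,1/\rho)$. In setting (b), $L(\rho)$ is nonrandom.*

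This contains the main theorem of [1] (Theorem 4.1), the independence of the particle label, and the fundamental diagram (Theorem 4.2). Numbering follows the arXiv version.

### Previous work

The proof in [1] pairs nearby particles of two copies of the process, resolves "triples" and "d-pairs" recursively, and tracks the density of unpaired particles. It then shows that different velocities would force the coupling to be nearly successful. It uses seven lemmas: 2.3, 2.5, 3.1–3.3, 4.1 and 4.2.

In [2], Blank gives a second dynamical coupling, based on overtaking, for a deterministic model with obstacles. In [3], he quotes the theorem from [1] and combines it with explicit invariant measures to compute the velocity for i.i.d. velocities in $\{0,v\}$. I know of no earlier proof of the general theorem that avoids dynamical coupling.

The ingredients used here are classical.

* Monotone maps that commute with translations are nonexpansive in the supremum norm (Crandall and Tartar [4]).
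* This fact and min-plus algebra have been used to derive fundamental diagrams for finitely many deterministic cars on a ring [5, 6].
* Comparison with equally spaced data is standard in the homogenization of follow-the-leader models [7].
* Giving particles with equal labels equal velocities is the "static coupling" of [3], where it serves to compare balls of different radii.

### What is new

The contribution is the proof in Section 2. Up to time $t$, a particle is influenced only by the $t$ particles ahead of it. On those labels, two configurations of equal positive density differ by $o(t)$, and (1) cannot enlarge this difference.

No pairing of particles, estimate on gaps or invariant measure is needed. Setting (a) uses no probability. Setting (b) uses only Kolmogorov's zero–one law and, at density zero, Markov's inequality, the Borel–Cantelli lemma and the strong law for i.i.d. sums.

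Sections 3–5 contain further results, none of which is needed for Theorem 1.

## 2. Proof of Theorem 1

First we restate the hypothesis. If $x$ has density $\rho$, then

$$x_k/k\to a\qquad(k\to\pm\infty).\tag{2}$$

Indeed, $x_k\to\pm\infty$, since otherwise some nested segments would be empty while others contained infinitely many particles. Hence, up to $O(1)$, a large $k$ lies between the numbers of particles in $[0,x_k-1]$ and in $[0,x_k]$. This gives $k/x_k\to\rho$. The case $k\to-\infty$ is symmetric.

**Lemma.** *If $x^t$ and $y^t$ solve (1) with the same local velocities, then*

$$x_i^t-y_i^t\le\max_{i\le k\le i+t}(x_k-y_k).\tag{3}$$

*Proof.* We have $\min(p,q)-\min(p',q')\le\max(p-p',q-q')$. The velocities cancel, so

$$x_i^{t+1}-y_i^{t+1}\le\max\bigl(x_i^t-y_i^t,\;x_{i+1}^t-y_{i+1}^t\bigr).$$

Now induct on $t$. ∎

**Step 1: reduction to equal spacing.** Let $\rho>0$, so that $a<\infty$, and put $y_k=ak$. Apply the Lemma in both directions and use (2):

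$$|x_i^t-y_i^t|\le\max_{i\le k\le i+t}|x_k-ak|=o(t).$$

So $V(x,i,t)$ has the same limit points as $y_i^t/t$, and this sequence depends on $x$ only through $\rho$. This holds for every array of local velocities.

**Step 2: independence of the label.** In setting (a), all gaps of $y^t$ remain equal to $a$, and

$$y_i^t=ai+\sum_{s<t}\min(v_0^s,a).\tag{4}$$

Hence $y_i^t/t\to\bar v(a)$.

In setting (b), the sequence $y_i^t/t$ is bounded and its consecutive terms differ by $O(1/t)$. Its limit points therefore fill the interval between its lower and upper limits.

Restart the process at time $s$ from $y$ instead of $y^s$. By the Lemma, all later positions change by at most $vs$, so the two limits do not change. Thus, for every $s$, they are functions of the velocities at times $\ge s$. By Kolmogorov's zero–one law they are almost surely constant. The constants do not depend on $i$, because the law of $(y_i^t-ai)_{t\ge0}$ does not.

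This proves the theorem for $\rho>0$.

**Step 3: density zero.** Let $a=\infty$. Take any $b>0$, and now put $y_k=bk$. By (2), $y_k-x_k$ is bounded above on $k\ge i$ by some constant $C$. The Lemma and (1) give

$$y_i^t-C\le x_i^t\le x_i+\sum_{s<t}v_i^s.\tag{5}$$

In setting (a), take $b=v$. Then (4) and (5) give $x_i^t=\sum_{s<t}v_0^s+O(1)$, so $V(x,i,t)\to\bar v(\infty)$.

In setting (b), we show that $L(0)=\{\mu\}$. The strong law and (5) give $\limsup_t x_i^t/t\le\mu$. For the lower bound, (1) implies that for $\theta>0$,

$$e^{-\theta y_0^{t+1}}\le e^{-\theta v_0^t}e^{-\theta y_0^t}+e^{-\theta y_1^t}.$$

Here $v_0^t$ is independent of $y_0^t$, and $y_1^t$ has the law of $y_0^t+b$. Take expectations, iterate, and apply Markov's inequality:

$$\mathbb P(y_0^t\le ct)\le\Bigl(\mathbb E\,e^{\theta(c-v_0^0)}+e^{\theta(c-b)}\Bigr)^t.$$

Fix $c<\mu$. The first term in the bracket equals $1$ at $\theta=0$ and has derivative $c-\mu<0$ there. So we can choose $\theta$ small, and then $b$ large, to make the bracket less than $1$.

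By Borel–Cantelli, almost surely $\liminf_t y_i^t/t\ge c$ for $i=0$, and by equality in law for all $i$. Use (5) and let $c\uparrow\mu$ along a sequence. None of the exceptional null sets depends on $x$. ∎

**Remarks.** The proof uses (2) only as $k\to+\infty$, so it also covers the one-sided densities of [1, §7.2]. For balls of radius $r$, the substitution $x_k\mapsto x_k-2rk$ gives (1) with $a$ replaced by $a-2r$. This includes the lattice case $r=1/2$.

## 3. Velocities of both signs

Now allow $|v_k^t|\le v$, as in [1, §6]. For a single step write $u_k=v_k^t$, and denote the old and new positions by $x_k$ and $x_k'$.

Call the pair $(k,k+1)$ *head-on* if $u_k>0>u_{k+1}$. A particle that belongs to no head-on pair moves to

$$\min(x_k+u_k,x_{k+1})\ \text{ if }u_k\ge0,\qquad \max(x_k+u_k,x_{k-1})\ \text{ if }u_k\le0.$$

A head-on pair moves freely if $x_k+u_k\le x_{k+1}+u_{k+1}$. Otherwise both particles move to a common point of $[A,B]$, where

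$$A=\max(x_k,\,x_{k+1}+u_{k+1}),\qquad B=\min(x_{k+1},\,x_k+u_k).$$

Blank leaves the rule for choosing this point open. Call the rule *monotone* if every head-on pair moves by

$$x_k'=\min(x_k+u_k,z),\qquad x_{k+1}'=\max(x_{k+1}+u_{k+1},z),$$

where $z=z(x_k,x_{k+1})$ is nondecreasing in both arguments and satisfies $z(p+c,q+c)=z(p,q)+c$. The function $z$ may also depend measurably on $u_k$, $u_{k+1}$ and a mark $\xi_k^t$. The marks are i.i.d. and independent of the velocities.

Blank mentions two kinds of rule, and both have this form:

* his explicit normalization $\mathcal N_{w,c}$, for which $z=(|u_{k+1}|x_k+u_kx_{k+1})/(u_k+|u_{k+1}|)$;
* meeting at a random point $z=(1-\xi_k^t)A+\xi_k^tB$, with $\xi_k^t\in[0,1]$ (for example, uniform).

**Theorem 2.** *Let $|v_k^t|\le v$. In setting (a), every configuration of density $\rho\in[0,\infty]$ satisfies*

$$V(x,i,t)-\frac1t\sum_{s<t}\operatorname{sgn}(v_0^s)\min(|v_0^s|,1/\rho)\to0.\tag{6}$$

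*In setting (b), the conclusion of Theorem 1 holds for every monotone rule.*

*Proof.* In setting (a) there are no head-on pairs. So in both settings, $x_k'$ is a nondecreasing function of $(x_{k-1},x_k,x_{k+1})$ that commutes with translations. Hence $x\le y+\delta$ at these three labels implies $x_k'\le y_k'+\delta$. By induction,

$$|x_i^t-y_i^t|\le\max_{|k-i|\le t}|x_k-y_k|.\tag{7}$$

For $\rho>0$, Steps 1 and 2 now apply with (7) in place of (3). The marks are included with the velocities, and the summand in (4) becomes the one in (6).

For $\rho=0$, observe that every meeting rule satisfies

$$x_k'\ge\min(x_k+u_k,\;x_{k+1}-v).$$

By induction, $x_k^t+vt$ dominates the solution of (1) started from $x$ with the nonnegative velocities $v_k^t+v$. Step 3 then gives $x_i^t\ge\sum_{s<t}v_0^s-O(1)$ in setting (a), and $\liminf_t x_i^t/t\ge\mu$ in setting (b). The same argument for the mirror image $-x_{-k}^t$ gives the matching upper bounds. ∎

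Theorem 2 corresponds to Theorems 6.1 and 6.2 of [1], with two corrections.

First, the formula printed in Theorem 6.2 truncates $v_0^s$ only from above. It must be truncated on both sides, as in (6).

Second, Theorem 6.1 does not restrict the meeting rule. In setting (b) we have proved it only for monotone rules, and without some restriction it is false.

**Proposition 3.** *Let the velocities be i.i.d., equal to $\pm9$ with equal probabilities. Let colliding pairs meet at $B$ if all gaps of the current configuration are integers, and at $A$ otherwise. Then there are two configurations of density $1$ whose sets of limit velocities are almost surely disjoint.*

*Proof.* Consider first the monotone rule "always $B$", started from $y_k=k$. Put

$$\eta_k=\begin{cases}1&\text{if }u_k=9,\\ 0&\text{if }(u_{k-1},u_k)=(9,-9),\\ -1&\text{if }(u_{k-1},u_k)=(-9,-9).\end{cases}$$

In each case $y_k'\ge\min(y_{k+\eta_k},\,y_{k-1}+9)$.

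Let $\lambda=2/3$ and $f_t=\mathbb E\,\lambda^{y_k^t-k}$, which does not depend on $k$. As in Step 3, $f_{t+1}\le qf_t$, where

$$q=\frac\lambda2+\frac14+\frac1{4\lambda}+\lambda^8=\frac{23}{24}+\frac{256}{6561}<1.$$

Markov's inequality and Borel–Cantelli give $\liminf_t y_0^t/t\ge\log q/\log\lambda>0$. By Theorem 2, all limit velocities at density $1$ are positive under "always $B$". By reflection, they are all negative under "always $A$".

Now use the rule in the statement. The configuration $x_k=k$ stays on the integers, so it follows "always $B$".

For the configuration $x_k=k+\frac12\mathbf 1_{k>0}$, at each time the particles far to the left lie in $\mathbb Z$ and those far to the right lie in $\mathbb Z+\frac12$. Some gap is therefore not an integer, and this configuration follows "always $A$". ∎

## 4. The law of large numbers

Blank conjectured [1, §7.6] that in setting (b) the average velocity converges to a constant. He proved this for velocities in $\{0,v\}$ [3].

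For nonnegative velocities, (1) is a tandem of batch queues, closely related to directed first-passage percolation [8]. The argument below does not use that structure and covers both signs. It follows the familiar scheme of concentration plus approximate subadditivity, and uses two standard results.

* **McDiarmid's inequality [9].** Let $f$ be a function of $t$ independent variables, such that changing any one of them changes $f$ by at most $c$. Then $\mathbb P(|f-\mathbb Ef|\ge u)\le2e^{-2u^2/(tc^2)}$.
* **The de Bruijn–Erdős theorem [10].** Suppose $m_{s+t}\le m_s+m_t+g(s+t)$, where $g$ is positive and increasing with $\sum_n g(n)/n^2<\infty$. Then $m_t/t$ converges in $[-\infty,\infty)$.

**Theorem 4.** *In setting (b), $L(\rho)$ is a single point for every $\rho$. This holds for nonnegative velocities, and for velocities of both signs under any monotone rule.*

*Proof.* We already know that $L(0)=\{\mu\}$. Let $a<\infty$ and put

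$$y_k=ak,\qquad m_t=\mathbb E\,y_0^t,\qquad D_k^t=y_k^t-ak-m_t.$$

Then $\mathbb ED_k^t=0$, $|m_t|\le vt$ and $|D_k^t|\le2vt$.

Regard all velocities and marks at one time as a single variable. Changing it changes the next configuration by at most $2v$ in the supremum norm. By (7), the same bound holds at all later times. McDiarmid's inequality gives

$$\mathbb P(|D_k^t|\ge u)\le2e^{-u^2/(2tv^2)}.\tag{8}$$

So $D_0^t/t\to0$ almost surely, and it remains to show that $m_t/t$ converges.

Let $n=s+t$. Restart the process at time $s$ from the configuration $(ak+m_s)_k$. In the restarted process, particle $0$ has expected position $m_s+m_t$ at time $n$. By (7), and by (8) with $u=n^{3/4}$,

$$|m_n-m_s-m_t|\le\mathbb E\max_{|k|\le t}|D_k^s|\le n^{3/4}+4vn(2n+1)e^{-\sqrt n/(2v^2)}\le Cn^{3/4}.$$

The de Bruijn–Erdős theorem completes the proof. ∎

## 5. Strong normalization

Under *strong normalization* with $v_k^t\equiv v$, a particle advances by $v$ if the gap ahead is at least $v$, and otherwise stays where it is. This dynamics is not monotone, but it reduces to (1). The next statement contains Theorem 5.1 of [1], with every point of the hysteresis region attained rather than almost every point.

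**Corollary 5.** *Under strong normalization, if $x$ has density $1/a$, then all limit points of $V(x,i,t)$ lie in*

$$J(a)=\bigl[\min(v,(a-v)^+),\ \min(v,a)\bigr].$$

*In particular, the velocity is $v$ when $a\ge2v$. If $0<a\le2v$, every $w\in J(a)$ is the velocity of some configuration of density $1/a$.*

*Proof.* Write $x_{k+1}-x_k=vn_k+r_k$, with $n_k$ a nonnegative integer and $0\le r_k<v$. Gaps change by multiples of $v$, so the $r_k$ never change. Particle $k$ moves exactly when $n_k\ge1$. Hence the displacements are those of (1) for the configuration $z$ with $z_0=0$ and gaps $vn_k$.

For $k\ge0$,

$$(x_k-x_0-vk)^+\le z_k\le x_k-x_0.$$

If $a<\infty$, use the Lemma to compare $z$ with the equally spaced configurations of spacings $(a-v)^+$ and $a$. Formula (4) then gives the stated bounds. If $a=\infty$, then $z_k/k\to\infty$ and Step 3 applies.

Given $0<a\le2v$ and $w\in J(a)$, we have $0\le a-w\le v$. Choose

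$$z_k=v\lfloor kw/v\rfloor,\qquad r_k=(a-w)\frac{|k|}{|k|+1}\in[0,v).$$

The corresponding $x$ satisfies (2). It therefore has $\ell/a+o(\ell)$ particles in each of $[0,\ell]$ and $[-\ell,0]$, so its density is $1/a$. Since $z_k/k\to w$, Steps 1 and 2 show that its velocity is $\min(v,w)=w$. ∎
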